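# A short proof of the oracle inequalities for square root analysis estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortelli and van de Geer proved oracle inequalities with fast and slow rates for the square root analysis estimator. The longest part of their proof shows that the estimator does not overfit. We obtain this from one Cauchy–Schwarz inequality, between the residuals and the antiprojected noise. The outcome is a short, complete proof of the oracle inequalities under the original assumption, with smaller constants and a higher confidence level. It covers every analysis operator, including those with linearly dependent rows, for which the original union bound does not suffice.

## 1 Introduction

### 1.1 Review of the literature

#### 1.1.1 Analysis estimators

Suppose that $Y=f^0+\epsilon\in\mathbb R^n$ is observed and that $Df^0$ is close to sparse for a known matrix $D\in\mathbb R^{m\times n}$. With $\|v\|_n^2=v'v/n$, the *analysis estimator* (see Elad et al., 2007) is
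$$\hat f\in\arg\min_{f\in\mathbb R^n}\big\{\|Y-f\|_n^2+2\lambda\|Df\|_1\big\},\qquad\lambda>0.$$
The leading example is total variation denoising on a graph (Hütter and Rigollet, 2016).

Ortelli and van de Geer (2019a), cited below as [OvdG], derive oracle inequalities for $\hat f$ by the projection method of Dalalyan et al. (2017). The noise is split into its projection on a small subspace and a remainder, the antiprojection, which the penalty dominates.

#### 1.1.2 Square root regularization

A good choice of $\lambda$ is proportional to the noise level. The square root loss of Belloni et al. (2011) removes this dependence and gives the *square root analysis estimator*
$$\hat f_{\surd}\in\arg\min_{f\in\mathbb R^n}\big\{\|Y-f\|_n+\lambda_0\|Df\|_1\big\},\qquad\lambda_0>0.$$
The main result of [OvdG] is an oracle inequality for $\hat f_{\surd}$, in a fast-rate and a slow-rate form (their Theorems 3.1 and 3.2). If the residual vector $\hat\epsilon=Y-\hat f_{\surd}$ is nonzero, then $\hat f_{\surd}$ is an analysis estimator with $\lambda=\lambda_0\|\hat\epsilon\|_n$. The difficulty is therefore to bound $\|\hat\epsilon\|_n$ from below.

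Following van de Geer (2016, Lemma 3.1), [OvdG] start from $\|\hat\epsilon\|_n\ge\|\epsilon\|_n-\|\hat f_{\surd}-f^0\|_n$. This calls for a preliminary bound on the estimation error, at a stage when the KKT conditions are not yet available. They obtain one by passing to a random convex combination of $\hat f_{\surd}$ and $f^0$, squaring the objective, solving a quadratic inequality and transferring the result back to $\hat f_{\surd}$.

Other routes are known for related estimators. Sun and Zhang (2012) differentiate a profile loss in the scale parameter and insert error bounds for the lasso. Stucky and van de Geer (2017) exclude interpolation by assumption, and then use the KKT conditions to bound $\|\hat\epsilon\|_n/\|\epsilon\|_n$ from below by a number not exceeding $1/2$. Belloni et al. (2011, 2014) bound the square root loss from below by its tangent at the truth. The resulting residual bound (Theorem 2 of the 2014 paper) involves a condition of compatibility type.

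### 1.2 Contributions

1. **No preliminary error bound.** We test $\hat\epsilon$ against the antiprojected noise. The resulting inequality involves $\hat f_{\surd}-f^0$ only through the penalty, which is controlled by the definition of the estimator. One linear inequality for $\|\hat\epsilon\|_n$ remains (Lemma 3.1). The closest earlier idea is the tangent bound of Belloni et al., which amounts to testing against the full noise vector.

2. **Arbitrary analysis operators.** The theorems of [OvdG] are stated with the logarithm of the *rank* of a submatrix $D_{-S}$. Their proof takes a union bound over the *rows* and identifies the two numbers, which requires full row rank. The later result of Ortelli and van de Geer (2019b) is stated with the number of rows. Lemma A.2 shows that the rank is always enough.

Theorems 2.1, 2.2, 3.1 and 3.2 below imply the theorems with the same numbers in [OvdG]. The only result quoted without proof is a standard tail bound for $\chi^2$ variables.

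### 1.3 Notation

**Active set.** Let $d_i'$, $i\in[m]$, be the rows of $D$. Throughout, $S\subseteq[m]$ is a fixed admissible set, that is, the support of $Df$ for some $f$. Its complement is $-S$, and $D_S$, $D_{-S}$ are the corresponding submatrices. Let $r_S$ be the dimension of the nullspace of $D_{-S}$. As is implicit in [OvdG], the rank $n-r_S$ is at least one.

**Projections.** We write $\langle u,v\rangle_n=u'v/n$. The orthogonal projection onto the nullspace of $D_{-S}$ is $\Pi$, and $A=I-\Pi$ is the antiprojection. Indexing the columns $d_i^+$ of the Moore–Penrose inverse $D_{-S}^+$ by $i\in-S$, we have
$$A=D_{-S}^+D_{-S}=\sum_{i\in-S}d_i^+d_i'.$$

### 1.4 Model assumptions and preliminary definitions

The noise is $\epsilon\sim\mathcal N_n(0,\sigma^2I)$ with $\sigma>0$. Statements about an estimator apply to every minimizer of its criterion. The next two definitions are those of [OvdG].

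**Definition 1.1 (Inverse scaling factor and weights).** For $i\in-S$ put $\omega_i=\|d_i^+\|_n$. Set $\gamma=\max_{i\in-S}\omega_i$ and $W_{-S}=\operatorname{diag}(1-\omega_i/\gamma)_{i\in-S}$.

**Definition 1.2 (Weighted weak compatibility constant).**
$$\kappa^2(S,W)=r_S\min\big\{\|h\|_n^2:\ \|D_Sh\|_1-\|W_{-S}D_{-S}h\|_1=1\big\}.$$

We abbreviate $\Gamma=\sqrt{r_S}/\kappa(S,W)$. For $S=\emptyset$ the constraint cannot be met, and $\Gamma$ is read as $0$. By homogeneity,
$$\|D_Sh\|_1-\|W_{-S}D_{-S}h\|_1\le\Gamma\|h\|_n\qquad\text{for all }h\in\mathbb R^n.\tag{1}$$

Let $B$ be the matrix with rows $(\omega_i/\gamma)d_i'$, $i\in-S$. Its rank is at most $n-r_S$, and
$$\|Bh\|_1=\|D_{-S}h\|_1-\|W_{-S}D_{-S}h\|_1\le\|Dh\|_1.\tag{2}$$
Finally, fix $t>0$ and put
$$\tau=\sqrt{2\log(2(n-r_S))+2t},\qquad R=\gamma\tau/\sqrt n.$$

## 2 Oracle inequalities for the analysis estimator

We first record the results for a known noise level, which come out of the same proof.

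### 2.1 Fast rates with compatibility conditions

**Theorem 2.1 (Fast rates, analysis estimator).** If $x>0$ and $\lambda\ge\sigma R$, then with probability at least $1-e^{-x}-e^{-t}$, every $f\in\mathbb R^n$ satisfies
$$\|\hat f-f^0\|_n^2\le\|f-f^0\|_n^2+4\lambda\|D_{-S}f\|_1+\left(\sigma\sqrt{\frac{2x}n}+\sigma\sqrt{\frac{r_S}n}+\frac{\lambda\sqrt{r_S}}{\kappa(S,W)}\right)^2.$$

*Proof.* Given in Appendix B.3. ∎

### 2.2 Slow rates without compatibility conditions

**Theorem 2.2 (Slow rates, analysis estimator).** Under the conditions and on the event of Theorem 2.1, every $f\in\mathbb R^n$ satisfies
$$\|\hat f-f^0\|_n^2+2\lambda\|D_S\hat f\|_1\le\|f-f^0\|_n^2+\frac{\sigma^2}n\big(\sqrt{2x}+\sqrt{r_S}\big)^2+4\lambda\|Df\|_1.$$

*Proof.* Given in Appendix B.3. ∎

## 3 Oracle inequalities for the square root analysis estimator

**Assumption 3.1.** Let $0<a<n/8$ and $\eta\in(0,1)$, and define
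$$\sigma_-=\sigma\sqrt{1-\sqrt{8a/n}},\qquad p=\frac{\sqrt{r_S}+\sqrt{2a}}{\sqrt{n-\sqrt{8an}}},\qquad c=\sqrt{(\eta/2-p)^2+4}-2.$$
We require
$$p<\eta/2,\qquad\lambda_0\ge\frac R{1-\eta},\qquad\lambda_0\|Df^0\|_1\le c\,\sigma_-.$$

*Note.* These are the hypotheses of Theorems 3.1 and 3.2 of [OvdG], with two relaxations: the denominator of $R$ is $\sqrt n$ instead of $\sqrt{n-1}$, and $t$ has no upper limit.

The key step is the following deterministic lemma.

**Lemma 3.1 (No overfitting).** Let $p,c\ge0$ and $\eta\in(0,1)$ be any numbers. Suppose that $\epsilon\ne0$ and
$$\|\Pi\epsilon\|_n\le p\|\epsilon\|_n,\qquad\lambda_0\|Df^0\|_1\le c\|\epsilon\|_n,$$
$$\langle A\epsilon,h\rangle_n\le(1-\eta)\lambda_0\|\epsilon\|_n\|Dh\|_1\qquad\text{for all }h\in\mathbb R^n.$$
Then
$$1-\frac{p^2+2c}\eta\le\frac{\|\hat\epsilon\|_n}{\|\epsilon\|_n}\le1+c.$$

*Proof.* Given in Appendix C.1. ∎

### 3.1 Fast rates with compatibility conditions

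**Theorem 3.1 (Fast rates, square root analysis estimator).** Under Assumption 3.1, with probability at least $1-3e^{-a}-e^{-t}$, every $f\in\mathbb R^n$ satisfies
$$\|\hat f_{\surd}-f^0\|_n^2\le\|f-f^0\|_n^2+8\sigma\lambda_0\|D_{-S}f\|_1+\sigma^2\left(\sqrt{\frac{2a}n}+\sqrt{\frac{r_S}n}+\frac{2\lambda_0\sqrt{r_S}}{\kappa(S,W)}\right)^2.$$

*Proof.* Given in Appendix C.2. ∎

### 3.2 Slow rates without compatibility conditions

**Theorem 3.2 (Slow rates, square root analysis estimator).** Under Assumption 3.1 and on the event of Theorem 3.1, every $f\in\mathbb R^n$ satisfies
$$\|\hat f_{\surd}-f^0\|_n^2+2(1-\eta)\sigma_-\lambda_0\|D_S\hat f_{\surd}\|_1\le\|f-f^0\|_n^2+\frac{\sigma^2}n\big(\sqrt{2a}+\sqrt{r_S}\big)^2+8\sigma\lambda_0\|Df\|_1.$$

*Proof.* Given in Appendix C.2. ∎

*Remark.* On the right-hand sides, [OvdG] have $16\sigma\lambda_0$ and $4\lambda_0$ where we have $8\sigma\lambda_0$ and $2\lambda_0$. Their confidence level is $1-4e^{-a}-e^{-t}$.

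## 4 Total variation

Let $D$ be the incidence matrix of a graph, and delete the edges in $S$. The remaining graph has $r_S$ components, and $D_{-S}$ has full row rank exactly when this graph is a forest. That is the case for trees, and for cycles with $S\ne\emptyset$. It is not the case for the $\sqrt n\times\sqrt n$ grid with $S=\emptyset$, where $D_{-S}$ has $2n-2\sqrt n$ rows and rank $n-1$. The theorems above cover all of these graphs.

To obtain rates on a particular graph, one inserts deterministic bounds on $\gamma$ and $\kappa(S,W)$, as in Section 4 of [OvdG]. Such bounds play no part in the proof of the oracle inequalities, and we do not revisit them.

## 5 Conclusion

The residuals of the square root analysis estimator can be bounded from below before anything is known about its estimation error. The square root case then costs only one Cauchy–Schwarz inequality more than the case of known variance. The proof of Lemma 3.1 uses only that the penalty is a seminorm and that $A$ is an orthogonal projection, so it also applies to other penalties.

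## Appendix A: Probability inequalities

**Lemma A.1 (Laurent and Massart, 2000, Lemma 1).** For $X\sim\chi_d^2$ and $x>0$, each of the events $\{X>d+2\sqrt{dx}+2x\}$ and $\{X<d-2\sqrt{dx}\}$ has probability at most $e^{-x}$. In particular, $\mathbb P(\sqrt X>\sqrt d+\sqrt{2x})\le e^{-x}$.

**Lemma A.2 (The antiprojected noise).** Let $\xi=\epsilon/\sigma$ or $\xi=\epsilon/\|\epsilon\|_n$. With probability at least $1-e^{-t}$,
$$\langle A\xi,h\rangle_n\le R\|Bh\|_1\qquad\text{for all }h\in\mathbb R^n.$$

*Proof.* All sums run over $i\in-S$. Write $d_i^+=\sqrt n\,\omega_iu_i$ with $u_i'u_i=1$, and put $V_i=u_i'\xi$. Then
$$\langle A\xi,h\rangle_n=\langle\xi,Ah\rangle_n=\frac\gamma{\sqrt n}\sum_iV_i(Bh)_i.$$
It is enough to find an event on which $\sum_iV_iz_i\le\tau$ for every $z\in\operatorname{range}(B)$ with $\|z\|_1=1$.

First, $\mathbb E\cosh(\tau V_i)\le e^{\tau^2/2}$. For $\xi=\epsilon/\sigma$ this is an equality. For $\xi=\epsilon/\|\epsilon\|_n$, the variable $Q=\|\epsilon\|_n^2/\sigma^2$ has mean one and is independent of $\xi$, and $\sqrt Q\,V_i$ is standard normal. The function $q\mapsto\cosh(y\sqrt q)$ is convex on $[0,\infty)$, being a power series with nonnegative coefficients. Jensen's inequality, conditionally on $\xi$, gives $\mathbb E\cosh(\tau V_i)\le\mathbb E\cosh(\tau\sqrt Q\,V_i)=e^{\tau^2/2}$.

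Next, let $\ell_i$ be the maximum of $z_i$, or equivalently of $|z_i|$, over $\{z\in\operatorname{range}(B):\|z\|_1\le1\}$. Let $T$ be the square matrix whose $i$th column is a maximizer of $z_i$. Its columns have $\ell_1$-norm at most one, so its eigenvalues have modulus at most one. At most $\operatorname{rank}(T)\le n-r_S$ of them are nonzero. Hence
$$\sum_i\ell_i=\operatorname{trace}(T)\le n-r_S.\tag{3}$$

Since $e^{|y|}\le2\cosh y$, the variable $M=\sum_i\ell_ie^{\tau|V_i|}$ has mean at most $2(n-r_S)e^{\tau^2/2}=e^{\tau^2-t}$. By Markov's inequality, $M\le e^{\tau^2}$ with probability at least $1-e^{-t}$. On this event, for $z\in\operatorname{range}(B)$ with $\|z\|_1=1$, convexity gives
$$\exp\Big(\tau\sum_i|z_i||V_i|\Big)\le\sum_i|z_i|e^{\tau|V_i|}\le M\le e^{\tau^2}.\qquad∎$$

*Remark.* If $D_{-S}$ has full row rank, one can take $\ell_i=1$ and omit the matrix $T$. In general, the $\ell_i$ are the $\ell_1$-sensitivities of $B$ in the sense of Langberg and Schulman (2010), and (3) is known; see Padmanabhan et al. (2023) for the route through Lewis weights. The trace inequality used here is a form of the rank bound of Fan and Hoffman (1954).

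## Appendix B: Proofs of Section 2

This appendix condenses the argument of Dalalyan et al. (2017) and [OvdG]. The use of the first order condition to get leading constant one goes back to Koltchinskii et al. (2011).

### B.1 Basic inequality

Let $g$ minimize $L(\cdot)+\mu\|D\cdot\|_1$, where $\mu>0$ and $L$ is differentiable at $g$. Compare $g$ with $g+u(f-g)$, use the convexity of the penalty, and let $u\downarrow0$. This gives $-\nabla L(g)'(f-g)\le\mu(\|Df\|_1-\|Dg\|_1)$. Consequently
$$\langle Y-g,f-g\rangle_n\le\lambda\big(\|Df\|_1-\|Dg\|_1\big)\qquad\text{for all }f\in\mathbb R^n\tag{4}$$
holds for $g=\hat f$. If $\hat\epsilon\ne0$, it also holds for $g=\hat f_{\surd}$ with $\lambda=\lambda_0\|\hat\epsilon\|_n$.

### B.2 A deterministic oracle inequality

**Lemma B.1.** Suppose that $g\in\mathbb R^n$ and $\lambda>0$ satisfy (4), and that $\langle A\epsilon,h\rangle_n\le\lambda\|Bh\|_1$ for all $h$. Then, for all $f\in\mathbb R^n$,
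$$\|g-f^0\|_n^2\le\|f-f^0\|_n^2+4\lambda\|D_{-S}f\|_1+\big(\|\Pi\epsilon\|_n+\lambda\Gamma\big)^2,\tag{5}$$
$$\|g-f^0\|_n^2+2\lambda\|D_Sg\|_1\le\|f-f^0\|_n^2+4\lambda\|Df\|_1+\|\Pi\epsilon\|_n^2.\tag{6}$$

*Proof.* Put $h=g-f$ and $U=\|D_Sf\|_1-\|D_Sg\|_1-\|W_{-S}D_{-S}h\|_1$. Since $g-f^0=\Pi\epsilon+A\epsilon-(Y-g)$,
$$\begin{aligned}\langle g-f^0,h\rangle_n&\le\|\Pi\epsilon\|_n\|h\|_n+\lambda\big(\|Bh\|_1+\|Df\|_1-\|Dg\|_1\big)\\&\le\|\Pi\epsilon\|_n\|h\|_n+\lambda\big(2\|D_{-S}f\|_1+U\big).\end{aligned}$$
The second step uses the identity in (2) and $\|D_{-S}h\|_1\le\|D_{-S}g\|_1+\|D_{-S}f\|_1$. Therefore
$$\begin{aligned}\|g-f^0\|_n^2-\|f-f^0\|_n^2&=2\langle g-f^0,h\rangle_n-\|h\|_n^2\\&\le4\lambda\|D_{-S}f\|_1+2\lambda U+2\|\Pi\epsilon\|_n\|h\|_n-\|h\|_n^2.\end{aligned}$$
For (5), use $U\le\Gamma\|h\|_n$, which follows from the triangle inequality and (1). For (6), use $U\le\|D_Sf\|_1-\|D_Sg\|_1$. In both cases conclude with $2b\|h\|_n-\|h\|_n^2\le b^2$. ∎

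### B.3 Proof of the oracle inequalities

*Proof of Theorems 2.1 and 2.2.* Apply Lemma A.1 to $n\|\Pi\epsilon\|_n^2/\sigma^2\sim\chi^2_{r_S}$ and Lemma A.2 to $\xi=\epsilon/\sigma$. With probability at least $1-e^{-x}-e^{-t}$, we have $\|\Pi\epsilon\|_n\le\sigma(\sqrt{r_S}+\sqrt{2x})/\sqrt n$ and $\langle A\epsilon,h\rangle_n\le\lambda\|Bh\|_1$ for all $h$. Lemma B.1 with $g=\hat f$ gives both theorems. ∎

## Appendix C: Proofs of Section 3

### C.1 The estimator does not overfit

*Proof of Lemma 3.1.* Write $\nu=\|\epsilon\|_n$ and $\|\hat\epsilon\|_n=(1-\delta)\nu$. The criterion is no larger at $\hat f_{\surd}$ than at $f^0$, so
$$0\le\lambda_0\|D\hat f_{\surd}\|_1\le\nu-\|\hat\epsilon\|_n+\lambda_0\|Df^0\|_1\le(\delta+c)\nu.$$
Thus $\delta\ge-c$, and $\lambda_0\|D(\hat f_{\surd}-f^0)\|_1\le(\delta+2c)\nu$. Since $\|A\epsilon\|_n\le\nu$, the Cauchy–Schwarz inequality gives
$$\begin{aligned}(1-\delta)\nu^2\ge\langle A\epsilon,\hat\epsilon\rangle_n&=\|A\epsilon\|_n^2-\langle A\epsilon,\hat f_{\surd}-f^0\rangle_n\\&\ge(1-p^2)\nu^2-(1-\eta)(\delta+2c)\nu^2.\end{aligned}$$
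Rearranging, $\eta\delta\le p^2+2(1-\eta)c\le p^2+2c$. ∎

### C.2 Proof of the oracle inequalities

*Proof of Theorems 3.1 and 3.2.* Apply Lemma A.1 with $x=a$ to the upper tail of $n\|\Pi\epsilon\|_n^2/\sigma^2$ and to both tails of $n\|\epsilon\|_n^2/\sigma^2$. Apply Lemma A.2 to $\xi=\epsilon/\|\epsilon\|_n$. With probability at least $1-3e^{-a}-e^{-t}$,
$$\|\Pi\epsilon\|_n\le\sigma\frac{\sqrt{r_S}+\sqrt{2a}}{\sqrt n}=p\,\sigma_-,\qquad\sigma_-\le\|\epsilon\|_n\le\sigma\Big(1+\sqrt{2a/n}\Big)\le\tfrac32\sigma,\tag{7}$$
$$\langle A\epsilon,h\rangle_n\le(1-\eta)\lambda_0\|\epsilon\|_n\|Bh\|_1\qquad\text{for all }h\in\mathbb R^n.\tag{8}$$
We work on this event. By (2) and Assumption 3.1, the hypotheses of Lemma 3.1 hold.

The definition of $c$ gives $4c\le c^2+4c=(\eta/2-p)^2$. As $0<p<\eta/2$, it follows that
$$c\le\tfrac1{16},\qquad p^2+2c\le p^2+(\eta/2-p)^2\le\eta^2.$$
Lemma 3.1 and (7) now yield
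$$0<(1-\eta)\|\epsilon\|_n\le\|\hat\epsilon\|_n\le\tfrac{17}{16}\|\epsilon\|_n\le2\sigma.$$

Put $\lambda=\lambda_0\|\hat\epsilon\|_n$. Then (4) holds for $g=\hat f_{\surd}$, and (8) gives $\langle A\epsilon,h\rangle_n\le\lambda\|Bh\|_1$ for all $h$. So Lemma B.1 applies. Insert
$$(1-\eta)\sigma_-\lambda_0\le\lambda\le2\sigma\lambda_0$$
and the bound on $\|\Pi\epsilon\|_n$ from (7). Inequality (5) becomes Theorem 3.1, and (6) becomes Theorem 3.2. ∎

## References

Belloni, A., Chernozhukov, V. and Wang, L. (2011). Square-root lasso: pivotal recovery of sparse signals via conic programming. *Biometrika* 98, 791–806.

Belloni, A., Chernozhukov, V. and Wang, L. (2014). Pivotal estimation via square-root Lasso in nonparametric regression. *Ann. Statist.* 42, 757–788.

Dalalyan, A., Hebiri, M. and Lederer, J. (2017). On the prediction performance of the Lasso. *Bernoulli* 23, 552–581.

Elad, M., Milanfar, P. and Rubinstein, R. (2007). Analysis versus synthesis in signal priors. *Inverse Problems* 23, 947–968.

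Fan, K. and Hoffman, A. J. (1954). Lower bounds for the rank and location of the eigenvalues of a matrix. *Nat. Bur. Standards Appl. Math. Ser.* 39, 117–130.

Hütter, J.-C. and Rigollet, P. (2016). Optimal rates for total variation denoising. *Proc. 29th Conference on Learning Theory*.

Koltchinskii, V., Lounici, K. and Tsybakov, A. B. (2011). Nuclear-norm penalization and optimal rates for noisy low-rank matrix completion. *Ann. Statist.* 39, 2302–2329.

Langberg, M. and Schulman, L. J. (2010). Universal ε-approximators for integrals. *Proc. 21st ACM–SIAM Symposium on Discrete Algorithms*.

Laurent, B. and Massart, P. (2000). Adaptive estimation of a quadratic functional by model selection. *Ann. Statist.* 28, 1302–1338.

Ortelli, F. and van de Geer, S. (2019a). Oracle inequalities for square root analysis estimators with application to total variation penalties. arXiv:1902.11192.

Ortelli, F. and van de Geer, S. (2019b). Prediction bounds for higher order total variation regularized least squares. arXiv:1904.10871.

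Padmanabhan, S., Woodruff, D. P. and Zhang, Q. (2023). Computing approximate $\ell_p$ sensitivities. arXiv:2311.04158.

Stucky, B. and van de Geer, S. (2017). Sharp oracle inequalities for square root regularization. *J. Mach. Learn. Res.* 18; arXiv:1509.04093.

Sun, T. and Zhang, C.-H. (2012). Scaled sparse linear regression. *Biometrika* 99, 879–898.

van de Geer, S. (2016). *Estimation and Testing under Sparsity*. Lecture Notes in Mathematics 2159, Springer.
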